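\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Summands of Milnor lattices and of algebraic knots]
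{Direct summands of Milnor lattices and connected summands of
algebraic knots, for all periodic monodromies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The monodromy of an isolated hypersurface singularity is a quasiunipotent
automorphism of its Milnor lattice. The realization problem asks which
integral monodromies and which Seifert forms occur. Here it is solved up to
direct summands for automorphisms of finite order. Every integer matrix of
finite order is a direct summand of the integral monodromy of an isolated
hypersurface singularity, in a number of variables which does not depend on the
matrix. In all large dimensions, every simple fibered spherical knot whose
homological monodromy has finite order is a connected summand of the link of
such a singularity. Over the rationals the finite order hypothesis can be
dropped: a nondegenerate bilinear form is an orthogonal summand of the Seifert
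form of a singularity if and only if its monodromy is quasiunipotent.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

\noindent
This paper is about the converse of the monodromy theorem. Throughout, a
{\it singularity} is a holomorphic germ $f:(\C^{n+1},0)\to(\C,0)$ which has an
isolated critical point at $0$.

The middle homology $Ml(f)$ of the Milnor fiber carries a monodromy and a
unimodular Seifert form. The link of $f$ in $S^{2n+1}$ is called an
{\it algebraic knot}, whether or not it is a sphere. It is a simple fibered
knot. For $n\geq 3$, Durfee \cite{Du} and Kato \cite{Ka} showed that simple
fibered knots are classified by their Seifert forms and that all unimodular
forms occur. Their classification leaves open which of these knots are
algebraic, and which integral monodromies they have. We study this realization
problem up to summands.

\begin{problem}\label{t1.1}
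(a) Which lattices with automorphism are direct summands of Milnor lattices
with monodromy?

(b) Which simple fibered knots are connected summands of algebraic knots?
\end{problem}

The monodromy theorem gives a necessary condition: all eigenvalues must be
roots of unity. The question is whether there are further, arithmetic
restrictions on the building blocks of a Milnor lattice.

Over the real numbers, Seifert forms of singularities are described by Hodge
theory \cite{Ne}, \cite{BH}. For plane curves their rational classification is
in \cite{DH}. Much less is known over $\Z$. Orlik \cite{Or} conjectured that
the Milnor lattice of a quasihomogeneous singularity is a direct sum of certain
cyclic modules. This was proved for curves by Michel and Weber \cite{MW2}, and
for Thom--Sebastiani sums of chain type and cycle type singularities by
Hertling and Mase \cite{HM}. Such lattices have very special summands, see
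remark \ref{t6.2}. Concerning (b), Durfee \cite{Du} asked whether algebraic
knots are prime. Decomposable examples were found by Michel and Weber
\cite{MW1} for $n\geq 3$ and by Saeki \cite{Sa} for $n=2$. If non-isolated
critical points are allowed, Fern\'andez de Bobadilla \cite{FB} realized a large
class of homotopy types as Milnor fibers, with trivial monodromy.

Here the following will be proved (theorems \ref{t6.1} and \ref{t7.1}).
\begin{itemize}
\item For every $n\geq 55$, every lattice with an automorphism of finite order
is a direct summand of the Milnor lattice of a singularity in $n+1$ variables.
\item For every $n\geq 112$, every simple fibered spherical knot in $S^{2n+1}$
whose homological monodromy has finite order is a connected summand of an
algebraic knot.
\item A nondegenerate bilinear form over $\Q$ is an orthogonal summand of the
rational Seifert form of a singularity if and only if its monodromy is
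quasiunipotent.
\end{itemize}
So for finite order, part (a) of problem \ref{t1.1} is solved, and so is part
(b) for spherical knots. For infinite order we obtain answers over $\Q$ and
modulo each integer, but not over $\Z$. No effort was made to optimize the
bounds on $n$.

The main point is to bring an arbitrary lattice into the {\it middle} homology
of an affine manifold, together with dual cycles. For this, affine manifolds
are degenerated, without change of topology, to a manifold which is not
affine. There the monodromy becomes an automorphism of finite order. Its
relevant powers have compact fixed sets, made of copies of a projective
manifold which we can choose. Smith theory then moves the homology of that
manifold to the middle degree.

Section \ref{s2} recalls the background and proves two algebraic lemmas. The
projective manifold is constructed in section \ref{s3}, the degeneration in
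section \ref{s4}. Section \ref{s5} transfers cycles from such degenerations to
Milnor fibers. Section \ref{s6} combines these steps, and section \ref{s7}
draws consequences for automorphisms of infinite order.

\section{Review on Milnor lattices, Seifert forms and fibered knots}\label{s2}

\noindent
Put $R:=\Z[t,t^{-1}]$. A {\it lattice} is an $R$-module which is free of finite
rank over $\Z$. It is {\it periodic} if $t$ has finite order on it. Tensor
products and duals $M^\vee$ are taken over $\Z$, with the induced action of
$t$. On $\Z$ the action is trivial. The cyclic group of order $d$ is $C_d$, and
$$\Z[C_d]=R/(t^d-1),\qquad I_d:=R/(1+t+\dots+t^{d-1}).$$

Let $\varepsilon=\pm1$. An {\it $\varepsilon$-Seifert lattice} is a lattice
with a unimodular bilinear form $L$ such that
\begin{equation}\label{2.1}
L(ta,b)=\varepsilon L(b,a).
\end{equation}
Then $L$ is $t$-invariant, and $L$ and $\varepsilon$ determine $t$. By
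\eqref{2.1}, the left and right orthogonal complements of a $t$-invariant
sublattice agree. So such a sublattice is an orthogonal summand as soon as $L$
is unimodular on it.

We need the following standard facts, see \cite{AGV}. For a singularity $f$ in
$n+1$ variables, $Ml(f)$ is the reduced $n$-th homology group of the Milnor
fiber. With the monodromy as $t$ and with the Seifert form, it is a
$(-1)^{n+1}$-Seifert lattice. The intersection form is written $a\cdot b$. It
is $t$-invariant. For the sum $f\oplus g$ of two singularities in separate
variables,
\begin{equation}\label{2.2}
Ml(f\oplus g)\cong Ml(f)\otimes Ml(g),
\end{equation}
and the Seifert form is up to sign the tensor product of the Seifert forms. One
has $Ml(x^d)\cong I_d$. In particular, adding a square replaces $t$ by $-t$.
The trace of $t$ on $Ml(f)$ is $\pm1$, by A'Campo's theorem \cite{AC1}.

A {\it simple fibered knot} in $S^{2n+1}$ is an $(n-2)$-connected closed
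oriented $(2n-1)$-manifold which is the binding of an open book with
$(n-1)$-connected pages. For $n\geq3$, the Seifert form gives a bijection from
isotopy classes of these knots to isomorphism classes of unimodular bilinear
forms \cite{Du}, \cite{Ka}. Connected sums correspond to orthogonal sums. The
knot is {\it spherical}, i.e.\ a homotopy sphere, if and only if
$\det(1-t)=\pm1$.

For lattices $M,V$ and an integer $k$, write
$$M\prec_k V$$
if there are $R$-linear maps $M\to V\to M$ with composition $k\cdot\id$. Thus
$M\prec_1V$ means that $M$ is a direct summand of $V$. These relations can be
composed and tensored, and then the indices multiply. Furthermore,
\begin{equation}\label{2.3}
M\prec_kV,\quad M\prec_{k'}V',\quad \gcd(k,k')=1
\quad\Longrightarrow\quad M\prec_1V\oplus V'.
\end{equation}

\begin{lemma}\label{t2.1}
(a) $I_d\otimes I_d\cong\Z\oplus\Z[C_d]^{d-2}$ for $d\geq2$.

(b) If $t^d=1$ on the lattice $M$, then $M\prec_d\Z[C_d]^{\rank M}$.

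(c) $\Z\prec_1Ml(f)\otimes Ml(f)$ for every singularity $f$.
\end{lemma}

{\bf Proof:}
(a) Let $e$ be the class of $1$ in $I_d$. The module $\Z[C_d]\otimes I_d$ is
free over $\Z[C_d]$ with basis $b_j=1\otimes t^{-j}e$, $1\leq j\leq d-1$. The
lattice $I_d\otimes I_d$ is its quotient by the submodule generated by
$$\sum_{j=0}^{d-1}t^j\otimes e=\sum_{j=1}^{d-1}(t^j-1)b_j
=(t-1)\bigl(b_1+(1+t)b_2+\dots\bigr).$$
The element in the last bracket can replace $b_1$ in the basis.

(b) Use $\Z[C_d]\otimes M\cong\Z[C_d]^{\rank M}$, the map
$a\mapsto\sum_jt^j\otimes a$ and the augmentation.

(c) The Seifert form identifies $Ml(f)\otimes Ml(f)$ with $\End_\Z(Ml(f))$. The
monodromy is an invariant element there, and the trace is an invariant linear
form which has the value $\pm1$ on it. \hfill$\Box$

\medskip
Call an $\varepsilon$-Seifert lattice $(M,L)$ {\it even} if there is a
$t$-invariant integral bilinear form $\psi$ on $M$ with
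\begin{equation}\label{2.4}
L(a,b)=\psi(a,b)+\varepsilon\psi(tb,a).
\end{equation}
Let $U$ be the $(-1)$-Seifert lattice $\Z e\oplus\Z e'$ with $t=1$ and the
alternating form with value $1$ on $(e,e')$.

\begin{lemma}\label{t2.2}
(a) A Seifert lattice on which $1-t$ or $1+t$ is invertible is even.

(b) If $V$ is a $(-1)$-Seifert lattice with $\Z\prec_1V$, then $U$ is an
orthogonal summand of $V$.

(c) Let $(M,L)$ be an even $\varepsilon$-Seifert lattice and $(V,L_V)$ a
$(-\varepsilon)$-Seifert lattice with $M\prec_1V$. Then $(M,L)$ is an
orthogonal summand of $V\otimes U$, for either sign of the form on
$V\otimes U$.
\end{lemma}

{\bf Proof:}
(a) Put $u:=(1\mp t)^{-1}$. Its adjoint is $(1\mp t^{-1})^{-1}=1-u$. So
$\psi(a,b):=L(ua,b)$ satisfies \eqref{2.4}.

(b) By assumption and unimodularity, there are $t$-invariant vectors $x,y$ with
$L(x,y)=1$. By \eqref{2.1}, $L$ is alternating on invariant vectors.

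(c) Choose $R$-linear maps $i:M\to V$ and $r:V\to M$ with $ri=\id$. Define an
$R$-linear map $j:M\to V$ by $L_V(v,jb)=\psi(rv,b)$. The map
$a\mapsto ia\otimes e+ja\otimes e'$ pulls the form on $V\otimes U$ back to
$$L_V(ia,jb)-L_V(ja,ib)=\psi(a,b)+\varepsilon\psi(tb,a)=L(a,b).$$
Its image is invariant and unimodular, so it is an orthogonal summand.
Exchanging $e$ and $e'$ changes the sign of the form. \hfill$\Box$

\section{A projective fourfold $Y$ for each periodic lattice}\label{s3}

\noindent
In this section and the next, $M\neq0$ is a lattice with $t^m=1$, where
$m\geq2$. If $m$ divides $q$, modules over $C_m$ are regarded as modules over
$C_q$ via the surjection $C_q\to C_m$. The symbol $M[j]$ means $M$ in
homological degree $j$.

The manifold in the following theorem is a Godeaux--Serre approximation of a
classifying space \cite{Se}. The version for reductive groups is used also in
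\cite{ABM}.

\begin{theorem}\label{t3.1}
There is a smooth projective fourfold $Y$ with a free action of
$C_m=\langle\sigma\rangle$ and with the following properties.

(a) The homology of $Y$ is torsion free and vanishes in odd degrees, and
$H_2(Y)\cong M\oplus\Z$, where $\sigma$ acts as $t$.

(b) There is a power $q$ of $m$ with $m^2\,|\,q$ such that $M[2]$ is a direct
summand of the chain complex $C_*(Y)$ in the derived category of $\Z[C_q]$.
\end{theorem}

{\bf Proof:}
(a) Consider the torus $\bT:=M\otimes\C^*$ and the group $G:=\bT\rtimes C_m$.
Choose a finite set $S\subset M^\vee-\{0\}$ of characters which generates
$M^\vee$ and is invariant under $t$ and $-1$. Then $G$ acts on
$$W:=\Bigl(\C[C_m]\oplus\bigoplus_{\chi\in S}\C_\chi\Bigr)^{\oplus\nu},
\qquad \nu:=\rank M+5.$$
Here $\bT$ acts trivially on $\C[C_m]$, and $C_m$ permutes the lines $\C_\chi$.
Write $w=w_0+\sum w_\chi$ for the decomposition by $\bT$-weights. Let
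$W^\circ$ be the set of $w$ such that $w_0$ and all $w_\chi$ are nonzero and
$w_0$ is not an eigenvector of any nontrivial element of $C_m$.

The complement of $W^\circ$ is a finite union of linear subspaces of
codimension $\geq\nu$. So $W^\circ$ is $(2\nu-2)$-connected. The group
$G\times\C^*$ acts freely on $W^\circ$. As $S=-S$ generates $M^\vee$, all
points of $W^\circ$ are $G$-stable by the Hilbert--Mumford criterion. Therefore
$Q:=W^\circ/(G\times\C^*)$ is a smooth open subset of the projective variety
$\P(W)/\!/G$. Its complement has codimension at least $\nu-\dim G=5$.

Hence a general four-dimensional linear section $\overline Y$ of
$\P(W)/\!/G$, in some projective embedding, is smooth and lies in $Q$. By the
Lefschetz theorem for smooth quasiprojective varieties \cite[II.1.2]{GM}, the
inclusion $\overline Y\to Q$ is bijective on $\pi_j$ for $j\leq3$ and
surjective on $\pi_4$. Let $Y$ be the preimage of $\overline Y$ in the
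$C_m$-covering $W^\circ/(\bT\times\C^*)$ of $Q$. In degrees $\leq3$ it has the
homology of the classifying space of $\bT\times\C^*$. So $H_1(Y)=H_3(Y)=0$, and
$H_2(Y)=\pi_1(\bT\times\C^*)=M\oplus\Z$ equivariantly. Poincar\'e duality and
universal coefficients give the rest of (a).

\medskip
(b) We claim that a bounded complex $P$ of $\Z[C_m]$-modules whose homology
groups $H_i$ are lattices and vanish for odd $i$ becomes isomorphic to
$\bigoplus H_i[i]$ over $C_q$, for some power $q$ of $m$. Then the same holds
for all larger powers, and (b) follows.

Let $H_j$ be the highest nonzero homology group, and consider the triangle
$$H_j[j]\longrightarrow P\longrightarrow\tau_{<j}P\longrightarrow H_j[j+1].$$
By induction, $\tau_{<j}P$ splits over $C_k$ for some power $k$ of $m$. The
last arrow then has components in the groups
$H^{j+1-i}(C_k,\Hom(H_i,H_j))$. The degrees which occur here have the form
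$2a+1$ with $a\geq1$. For any $C_k$-module $X$, the group $H^{2a+1}(C_k,X)$ is
the kernel of the norm modulo $(t-1)X$, and it is killed by $k$. Comparing the
two periodic resolutions shows that the inflation to $C_{k^2}$ in this degree
is induced by multiplication with $k^a$ on $X$. So it is zero, and the triangle
splits over $C_{k^2}$. \hfill$\Box$

\section{A parallelizable affine family for each periodic lattice}\label{s4}

\noindent
An {\it affine family} of dimension $d$ is a smooth affine morphism
$\cZ\to B$ of relative dimension $d$, where $B\subset\C^*$ is Zariski open and
nonempty. The coordinate on $B$ is $z$, and the fibers are $Z_z$. Over a small
punctured disk around $0$ the family is a topological fiber bundle \cite{Ve}.
So $H(\cZ):=H_d(Z_z,\Z)$ is an $R$-module, where $t$ is the monodromy around
$0$. It is a lattice, as $Z_z$ is affine, and it has a $t$-invariant
intersection form. These data depend only on the generic fiber, which is a
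smooth affine variety over $\C(z)$. We shrink $B$ whenever necessary.

\begin{definition}\label{t4.1}
(a) An affine family is {\it parallelizable} if the tangent bundle of its
generic fiber is stably free.

(b) It {\it carries} a lattice $N$ with {\it multiplier} $k\in\Z$ if there are
$R$-linear maps $i:N\to H(\cZ)$ and $j:N^\vee\to H(\cZ)$ with
$$i(a)\cdot j(\alpha)=k\,\alpha(a)\qquad(a\in N,\ \alpha\in N^\vee).$$
\end{definition}

\begin{theorem}\label{t4.2}
There are a prime $\ell$ which does not divide $m$ and a parallelizable affine
family of dimension $8$ which carries $N:=M\otimes I_\ell$ with a multiplier
prime to $m$.
\end{theorem}

The first step of the proof is a variant of Jouanolou's device \cite{Jo}. The
last step uses the $\ell$-th power map of a line bundle, as in the case of line
bundles of the Adams conjecture \cite{Ad}.

\medskip
{\bf Proof:} Take $Y$, $\sigma$ and $q$ from theorem \ref{t3.1}, and
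$\overline Y=Y/C_m$.

\medskip
{\bf Step 1: Vector bundles on $\overline Y$.}
Let $\cL$ be an ample line bundle on $\overline Y$. In $K_0(\overline Y)$ one
has $(1-[\cL^{-1}])^5=0$. Expanding this expresses $1$ as an integral
combination of negative powers of $\cL$. So there are direct sums $\cA$ and
$\cB$ of negative powers of $\cL$ with $[\cA]-[\cB]=9$. Let $\cA^{(\ell)}$ arise
from $\cA$ by replacing each summand by its $\ell$-th power.

Fix a prime $\ell\nmid m$ which is so large that the bundle of homomorphisms
$$\cA^{(\ell)}\longrightarrow\cB\oplus T_{\overline Y}\oplus\cO$$
is globally generated. The ranks of source and target differ by $4$. So a
general homomorphism drops rank only in codimension $5$, i.e.\ it is
surjective. Fix one. Let $\cF$ be the kernel of
$\cA^{(\ell)}\to\cB\oplus T_{\overline Y}$, let $s:\cF\to\cO$ be the induced
surjection, and let $\cE:=\ker s$. Then $\cE$ has rank $4$, and
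\begin{equation}\label{4.1}
[T_{\overline Y}]+[\cE]=8+[\cA^{(\ell)}]-[\cA].
\end{equation}

We identify bundles with their total spaces, and $\P$ means the bundle of
lines. The bundle $\cF^\vee$ is a quotient of an ample bundle, so it is ample.
Therefore $s^{-1}(1)\cong\P(\cF)-\P(\cE)$ is affine, and so is $s^{-1}(c)$ for
every $c\neq0$. We may take $\ell$ so large that $\cF^\vee$ is also globally
generated. By Bertini's theorem there is then a regular function $g$ on $\cF$,
homogeneous of degree $q$ on the fibers, whose zero divisor in $\P(\cE)$ is
smooth.

\medskip
{\bf Step 2: The family and its monodromy.}
Let $\cF_Y$ be the pullback of $\cF$ to $Y$, with its action of $\sigma$. Put
\begin{equation}\label{4.2}
X:=\{(u,v,w)\in\cF_Y\times\C\times\C\ |\ s(u)=w^\ell,\ v^\ell=1-g(u)\}.
\end{equation}
The fibers $X_w$ have dimension $8$, and they are affine for $w\neq0$. The fiber
$X_0$ contains the compact manifold $Y\times\mu_\ell=\{u=0,\ v^\ell=1\}$.

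The variety $X_w$ is a cyclic cover of $\overline U_w-D_\infty$, branched along
$D_1$, where
\begin{gather*}
\overline U_w:=\{(u:u_0)\in\P(\cF_Y\oplus\cO)\ |\ s(u)=w^\ell u_0\},\\
D_1:=\{g(u)=u_0^q\},\qquad D_\infty:=\{u_0=0\}.
\end{gather*}
The $\overline U_w$ form a smooth projective family. For $w=0$ the divisors
$D_1$ and $D_\infty$ are smooth and transversal. This follows from Euler's
identity outside $D_\infty$ and from the choice of $g$ along $D_\infty$. So the
same holds for small $|w|$, and $X$ is a topologically trivial family of
manifolds over a small disk around $w=0$.

Put $\zeta:=e^{-2\pi i/(q\ell)}$, and define an automorphism of $X$ of order
$q\ell$ by
$$\theta(u,v,w):=(\zeta^\ell\sigma u,\ \zeta^qv,\ \zeta w).$$
The quotient $\cZ:=(X-X_0)/\langle\theta\rangle$, with $z=w^{q\ell}$, gives an
affine family. One turn of $z$ moves $w$ to $\zeta^{-1}w$, and $\theta$ maps
$X_{\zeta^{-1}w}$ back to $X_w$. Hence
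\begin{equation}\label{4.3}
H(\cZ)\cong H_8(X_0,\Z),\qquad t=\theta_*.
\end{equation}

\medskip
{\bf Step 3: A unimodular part of the homology.}
Put $\Lambda:=\Z[1/\ell]$. The group $\mu_\ell$ acts on $X_w$ through the
coordinate $v$, and it commutes with $\theta$. For a $\Lambda[\mu_\ell]$-module,
let a prime denote the direct summand which is complementary to the
invariants.

The primed part of the direct image of $\Lambda_{X_w}$ is the extension by zero
of a local system of $\Lambda[e^{2\pi i/\ell}]$-modules of rank one on
$\overline U_w-D_1-D_\infty$. Its monodromies around $D_1$ and $D_\infty$ are
primitive $\ell$-th roots of unity, because $\ell\nmid q$. They differ from $1$
by units. So the extension by zero of this local system to $\overline U_w$
equals its derived direct image, and
$$H^j_c(X_w,\Lambda)'\longrightarrow H^j(X_w,\Lambda)'$$
is an isomorphism for all $j$ and small $|w|$. For $w\neq0$ the manifold $X_w$
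is affine, so the left side vanishes for $j<8$ and the right side for $j>8$. By
Poincar\'e duality and universal coefficients, $H_j(X_w,\Lambda)'=0$ for
$j\neq8$, and
$$V:=H_8(X_w,\Lambda)'\cong H_8(X_0,\Lambda)'$$
is a free $\Lambda$-module on which the intersection form is unimodular.

\medskip
{\bf Step 4: Smith theory.}
Let $C:=\langle\theta\rangle$. Every prime $p\neq\ell$ which divides $|C|$
divides $m$, and then $m\,|\,(q/p)$. So an element of order $p$ of $C$ acts on
$X_0$ by multiplying $u$ with a scalar $\neq1$. Thus the stabilizers of the
points of $X_0-(Y\times\mu_\ell)$ have order $1$ or $\ell$. By equivariant
triangulation, $C_*(X_0,Y\times\mu_\ell;\Lambda)$ is quasi-isomorphic to a
bounded complex of projective $\Lambda[C]$-modules. Its homology is finitely
generated, so it is a perfect complex.

Let $\mathcal D$ be the quotient of the bounded derived category of finitely
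generated $\Lambda[C]$-modules by the perfect complexes. Taking primed parts,
we obtain in $\mathcal D$
$$C_*(Y,\Lambda)\otimes I_\ell\ \cong\ C_*(X_0,\Lambda)'\ \cong\ V[8].$$
By theorem \ref{t3.1} (b), $N_\Lambda[2]$ is a direct summand of the left side,
where $N_\Lambda:=N\otimes\Lambda$. The exact sequence
$$0\to N_\Lambda\to\Lambda[C]\otimes N\to\Lambda[C]\otimes N\to N_\Lambda\to0$$
shows $N_\Lambda[2]\cong N_\Lambda$ in $\mathcal D$. So $N_\Lambda$ is a direct
summand of $V$ in $\mathcal D$.

By Buchweitz's theorem \cite[theorem 4.4.1]{Bu}, the morphisms in $\mathcal D$
between two $\Lambda$-free modules are the module homomorphisms modulo those
which factor through a projective module. The latter are the norms
$\sum_{\gamma\in C}\gamma\pi\gamma^{-1}$ of $\Lambda$-linear maps $\pi$. Hence
there are $C$-equivariant maps $i:N_\Lambda\to V$ and $r:V\to N_\Lambda$ such
that $ri-\id$ is a norm.

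Since $\theta^{m\ell}$ acts trivially on $N$, every norm in $\End(N_\Lambda)$
is divisible by $q/m$, so by $m$. Therefore $\det(ri)\equiv1\bmod m\Lambda$.
Compose $r$ with the adjugate of $ri$. By step 3, the resulting map
$V\to N_\Lambda$ is adjoint to an equivariant map $j:N_\Lambda^\vee\to V$.
Finally, multiply $i$ and $j$ with a power of $\ell$ to make them integral.
With \eqref{4.3} this shows that $\cZ$ carries $N$ with a multiplier prime to
$m$.

\medskip
{\bf Step 5: The tangent bundle.}
Let $Z$ be the generic fiber of $\cZ$. The map
$(u,v,w)\mapsto(w^{-\ell}u,w^{-q}v)$ induces an \'etale map from $Z$ to the
hypersurface $\{v^\ell+g(u)=1/z\}$ in $s^{-1}(1)\times\C$, where
$s^{-1}(1)\subset\cF$. The normal bundle of this hypersurface is trivial, and
$s^{-1}(1)\to\overline Y$ is an $\cE$-torsor. So the class of $T_Z$ is the
pullback of \eqref{4.1}.

Write the pullback of $\cA$ to $Z$ as a sum of line bundles $\cA_\nu$. As $Z$ is
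affine over the field $\C(z)$, general sections $\tau_\nu$ of the bundles
$\cA_\nu^\ell$ have smooth zero divisors with normal crossings. Therefore
$$Z':=\Bigl\{(a_\nu)\in\bigoplus\cA_\nu\ \Big|\ a_\nu^\ell=\tau_\nu
\text{ for all }\nu\Bigr\}$$
is smooth. It is finite and flat over $Z$, and its degree is a power of $\ell$.
Its normal bundle in $\bigoplus\cA_\nu$ is the pullback of $\cA^{(\ell)}$. So in
$K_0(Z')$
$$[T_{Z'}]=[T_Z]+[\cA]-[\cA^{(\ell)}]=8.$$
As $Z'$ is affine, $T_{Z'}$ is stably free. Thus $Z'$ is the generic fiber of a
parallelizable affine family $\cZ'$. The pullback in cohomology with compact
supports gives an $R$-linear map $H(\cZ)\to H(\cZ')$ which multiplies
intersection numbers by the degree. So $\cZ'$ has the required properties.
\hfill$\Box$

\section{From affine families to isolated singularities}\label{s5}

\noindent
The passage to a singularity goes through a polynomial
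$z^e+\sum y_\nu h_\nu$, whose critical point is not isolated. Functions
$\sum y_\nu h_\nu$ were used for realization questions in \cite{FB}. The
suspension of cycles below is the topological form of Kn\"orrer periodicity.

We will use repeatedly that conditions of first order on semialgebraic data
define semialgebraic sets, and that a positive semialgebraic function of
$\rho\in(0,\rho_0)$ lies between two powers of $\rho$ for small $\rho$
\cite[chapter 2]{BCR}. For a polynomial $f_0$ with $f_0(0)=0$, a {\it Milnor
tube} is the set $B_\rho\cap\{|f_0|=\eta\}$ with $0<\eta\ll\rho\ll1$, where
$B_\rho$ is the ball of radius $\rho$. It is a fiber bundle over a circle, its
fibers are transversal to $\partial B_\rho$, and up to isomorphism it does not
depend on $\rho$ and $\eta$ \cite{Le}. Its fiber is called $F(f_0)$.

The first lemma is of a standard kind. Adding terms of high degree goes back
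to Iomdin and L\^e.

\begin{lemma}\label{t5.1}
Let $f_0\neq0$ be a polynomial in $n+1\geq2$ variables without constant and
linear terms. There are a singularity $f$ in $n+1$ variables and an $R$-linear
map $H_n(F(f_0))\to Ml(f)$ which preserves intersection numbers.
\end{lemma}

{\bf Proof:}
By transversality and semialgebraicity there are $A,A'>0$ with the following
property for all small $\rho$ and $\eta:=\rho^A$. At the points of $B_\rho$ with
$\eta/2\leq|f_0|\leq2\eta$, the differential of $f_0$ is surjective with
smallest singular value $\geq\rho^{A'}$. At such points of $\partial B_\rho$,
the same holds for $f_0|_{\partial B_\rho}$.

Let $f_1$ be a general homogeneous polynomial of degree $>\max(A,A')+2$, and
put $f:=f_0+f_1$. At a fixed point $x\neq0$, the equation $df(x)=0$ imposes
$n+1$ independent conditions on $f_1$. So $f$ has only finitely many critical
points, and it defines a singularity at $0$.

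For small $\rho$, the estimates show that all values of modulus $\eta$ are
regular for $f_0+\lambda f_1$ on $B_\rho$ and on $\partial B_\rho$, for all
$\lambda\in[0,1]$. By Ehresmann's theorem, the Milnor tube of $f_0$ is
isomorphic, as a bundle of oriented manifolds over the circle, to
$B_\rho\cap\{|f|=\eta\}$. If $\rho$ is small, this set is contained in a Milnor
tube of $f$. \hfill$\Box$

\begin{theorem}\label{t5.2}
Let $N$ be a lattice with $t^{m'}=1$ and $c:=\det(1-t)\neq0$. Suppose that a
parallelizable affine family $\cZ$ of dimension $d$ carries $N$ with multiplier
$k$. Then there are an integer $e\equiv1\bmod m'$ and a singularity $f$ in
$3d+3$ variables with
$$N\prec_{c^2ek}Ml(f).$$
\end{theorem}

{\bf Proof:} Put $r:=d+1$ and $n:=d+2r=3d+2$.

\medskip
{\bf Step 1: Equations.}
A smooth affine variety of dimension $d$ over an infinite field has a closed
embedding into affine $(2d+1)$-space \cite{Sr}. Apply this to the generic
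fiber. Its conormal module is stably free of rank $r>d$, so it is free by Bass'
cancellation theorem \cite[chapter IV]{Ba}. Lift a basis to the ideal, and clear
denominators. Then $\cZ$ is closed in $\C^{2d+1}\times B$, and we have a
polynomial map $h=(h_1,\dots,h_r)$ in the variables $(\xi,z)$ which vanishes on
$\cZ$ and whose differential in $\xi$ has rank $r$ along $\cZ$.

\medskip
{\bf Step 2: Estimates.}
Let $\cZ_\rho$ be the part of $\cZ$ over the circle $|z|=\rho$. There are
positive integers $b,b'$ such that the following holds for all small $\rho$.
\begin{itemize}
\item[(i)] The inclusion of $K:=\cZ_\rho\cap\{|\xi|<\rho^{-b}\}$ into
$\cZ_\rho$ is a homotopy equivalence.
\item[(ii)] Put $\delta:=\rho^{b'}$. For $p=(\xi,z)\in K$ and $u\in\C^r$ with
$|u|\leq\delta$, there is a point $\xi(p,u)$ in the affine normal space to
$Z_z$ at $\xi$ with
$$h(\xi(p,u),z)=u,\qquad\xi(p,0)=\xi,\qquad|\xi(p,u)-\xi|\leq1,$$
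such that $(p,u)\mapsto(\xi(p,u),z)$ is a smooth embedding.
\end{itemize}
Indeed, $|\xi|^2$ is proper on $\cZ_\rho$ and has finitely many critical
values. The largest one is a semialgebraic function of $\rho$, and this gives
$b$. As $K$ is relatively compact, the tubular neighborhood theorem gives for
each $\rho$ a normal disk bundle of radius $\leq1$ and a number $\delta>0$ such
that $h$ maps each normal disk diffeomorphically onto a set which contains the
$\delta$-ball. This is a condition of first order on $(\rho,\delta)$, and that
gives $b'$.

Choose an integer $a_0$ such that all $z^{a_0}h_\nu(z^{-b-1}x,z)$ are
polynomials in $(x,z)$ without constant term. Then choose $e>a_0+b'$ with
$e\equiv1\bmod m'$. Define a polynomial in $n+1$ variables by
\begin{equation}\label{5.1}
f_0(x,y,z):=z^e+z^{a_0}\sum_{\nu=1}^ry_\nu\,h_\nu(z^{-b-1}x,z).
\end{equation}

\medskip
{\bf Step 3: Suspension of cycles.}
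Put $\eta:=\rho^e$, and let $S$ be the circle $\{|\omega|=\eta\}$. On
$P:=K\times S$ consider the function $\varphi:=\omega-z^e$. Its zero set $D$
projects isomorphically to $K$. Define
$$\Sigma:=\Bigl\{(p,\omega,u)\in P\times\C^r\ \Big|\
|u|^2=\frac{\delta^2}{2\eta}\,|\varphi|\Bigr\}.$$
The fibers of $\Sigma\to P$ are spheres $S^{2r-1}$ over $P-D$ and points over
$D$. As $|\varphi|\leq2\eta$, one has $|u|\leq\delta$ on $\Sigma$. So there is a
continuous map $\Sigma\to\C^{n+1}$ which keeps the coordinate $z$ of $p$ and is
given by
\begin{equation}\label{5.2}
x=z^{b+1}\xi(p,u),\qquad y=z^{-a_0}\,\varphi\,\frac{\overline u}{|u|^2}
\qquad(y=0\text{ over }D).
\end{equation}
On its image $f_0=z^e+\varphi=\omega$. Moreover, $|x|\leq2\rho$ and
$|y|\leq2\rho^{e-a_0-b'}\leq2\rho$. We fix $\rho$ so small that the image lies in
a Milnor tube $T$ of $f_0$.

There is an obvious map from $(P\times S^{2r-1})\cup(D\times B^{2r})$ onto
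$\Sigma$ which collapses the balls. So $\gamma\mapsto
\partial(\gamma\times[B^{2r}])$ defines a suspension map
\begin{equation}\label{5.3}
H_{d+2}(P,D;\cN)\longrightarrow H_{n+1}(T;\cN)
\end{equation}
for every local system $\cN$ which is pulled back from $S$.

Let $\cN$ be the local system on $S$ which belongs to $N^\vee$. For a fiber
bundle $E\to S$ with fiber $F$, the Wang sequence shows that intersection with
the fiber is a surjection
\begin{equation}\label{5.4}
H_{\ast+1}(E;\cN)\longrightarrow\Hom_R(N,H_\ast(F)).
\end{equation}
On $D$ one has $\omega=z^e$, and $t^e=t$ on $N$. So $\cN|_D$ is also the
pullback of the local system on the $z$-circle which belongs to $N^\vee$. Let
$i,j$ be as in definition \ref{t4.1}. By (i) and by \eqref{5.4} for the bundle
$\cZ_\rho$, the map $i$ lifts to a class $\tilde\imath\in H_{d+1}(D;\cN)$.

Multiplication by $c$ is null-homotopic on the complex
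$1-t:N^\vee\to N^\vee$. Therefore $c$ kills $H_*(K\times S;\cN)$, and
$c\,\tilde\imath$ is the boundary of a class in $H_{d+2}(P,D;\cN)$. Apply
\eqref{5.3} and then \eqref{5.4} to this class. The result is an $R$-linear map
$$i':N\longrightarrow H_n(F(f_0)).$$
In the same way, $j$ gives an $R$-linear map $j':N^\vee\to H_n(F(f_0))$.

\medskip
{\bf Step 4: Intersection numbers.}
Fix $\omega\in S$, and let $D_\omega\subset K$ be the union of the sets
$K\cap Z_z$ for the $e$ solutions of $z^e=\omega$. By construction, $i'(a)$ and
$j'(\alpha)$ are the suspensions of relative $(d+1)$-cycles $\gamma$ and
$\gamma'$ of $(K,D_\omega)$. In each of these $Z_z$, the boundaries of $\gamma$
and $\gamma'$ are, up to fixed signs, the values at $a$ and $\alpha$ of the
parallel transports of $c\,i$ and $c\,j$. Hence
\begin{equation}\label{5.5}
\partial\gamma\cdot\partial\gamma'=\pm\,c^2ek\,\alpha(a).
\end{equation}
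We claim that $i'(a)\cdot j'(\alpha)=\pm\,\partial\gamma\cdot\partial\gamma'$,
with a sign which depends only on $d$.

Represent $j'(\alpha)$ by the same construction with $\delta/2$ instead of
$\delta$. By (ii), a common point of the two suspended cycles comes from the
same pair $(p,u)$ for both. Comparing the two values of $|u|^2$ gives
$\varphi=0$. So they meet only over $D_\omega$.

We may assume that on each of the two sides of $D_\omega$ the chain $\gamma$ is
the product of a cycle $\beta_\pm$ in $D_\omega$ with an arc, where
$\partial\gamma=\beta_++\beta_-$. We assume the same for $\gamma'$, with cycles
$\beta'_\pm$ transversal to the $\beta_\pm$. Near a point of $D_\omega$, the
fiber $f_0^{-1}(\omega)$ has holomorphic coordinates $(\xi',u,y')$. Here $\xi'$
restricts to coordinates on $Z_z$, and $u=h$ and $y'=z^{a_0}y$. By \eqref{5.2},
the suspension of $\gamma$ consists there of two sheets. They are tangent to
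$\beta_\pm\times\Pi_{\lambda_\pm}$, where
$$\Pi_\lambda:=\{(u,y')\ |\ y'=\lambda\overline u\},
\qquad|\lambda_\pm|=2\eta/\delta^2,$$
and $\Pi_\lambda$ is oriented by $u$. For $\gamma'$ the same holds with
$|\lambda'_\pm|=8\eta/\delta^2$. Two spaces $\Pi_\lambda$ and $\Pi_{\lambda'}$
are transversal whenever $\lambda\neq\lambda'$. The set of these pairs is
connected, so their intersection sign is constant. Summing over all pairs of
sheets proves the claim.

\medskip
Now compose $i'$ and $j'$ with the map of lemma \ref{t5.1}. The $R$-linear map
$Ml(f)\to N^{\vee\vee}=N$, $v\mapsto(\alpha\mapsto v\cdot j'(\alpha))$, sends
$i'(a)$ to $\pm c^2ek\,a$, by \eqref{5.5} and the claim. \hfill$\Box$

\section{Periodic summands of $Ml(f)$, of Seifert forms and of algebraic knots}
\label{s6}

\noindent
So far, a periodic lattice has been realized only after a twist by $I_\ell$,
and only up to a factor prime to the order of $t$. Thom--Sebastiani sums remove
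both defects.

\begin{theorem}\label{t6.1}
(a) Let $M$ be a periodic lattice and $n\geq55$. There is a singularity $f$ in
$n+1$ variables such that $M$ is a direct summand of the $R$-module $Ml(f)$.

(b) Let $n\geq112$, and let $(M,L)$ be an even periodic
$(-1)^{n+1}$-Seifert lattice. There is a singularity $f$ in $n+1$ variables
such that $(M,L)$ is an orthogonal summand of $Ml(f)$ with its Seifert form.

(c) Let $n\geq112$, and let $K\subset S^{2n+1}$ be a simple fibered spherical
knot whose homological monodromy has finite order. There is a simple fibered
knot $K'$ such that $K\,\#\,K'$ is isotopic to an algebraic knot.
\end{theorem}

{\bf Proof:}
(a) Adding a square replaces $t$ by $-t$, and this preserves the class of
periodic lattices. So it suffices to treat $n=55$. Let $t^m=1$ on $M$, with
$m\geq2$. Apply theorem \ref{t4.2} to $M\oplus\Z$, so that
$N=(M\oplus\Z)\otimes I_\ell$.

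Each eigenvalue $\lambda$ of $t$ on $N$ has order $\ell m_1$ with $m_1\,|\,m$.
So $1-\lambda$ is a unit or divides $\ell$. Thus $\det(1-t)$ on $N$ is up to
sign a power of $\ell$. Theorem \ref{t5.2} with $d=8$ and $m'=m\ell$ gives a
singularity $f_1$ in $27$ variables and an integer $k$ prime to $m$ such that
$N\prec_kV:=Ml(f_1)$. Both $M\otimes I_\ell$ and $I_\ell$ are summands of $N$.
With lemma \ref{t2.1} (a) we find
\begin{equation}\label{6.1}
M\ \prec_1\ (M\otimes I_\ell)\otimes I_\ell\ \prec_{k^2}\ V\otimes V.
\end{equation}
Now let $d$ be a power of $m$ with $d-2\geq\rank M$. Lemma \ref{t2.1} (b) and
(c) give
\begin{equation}\label{6.2}
M\ \prec_d\ \Z[C_d]^{d-2}\ \prec_1\ V\otimes V\otimes\Z[C_d]^{d-2}.
\end{equation}
As $k^2$ and $d$ are coprime, \eqref{2.3} and lemma \ref{t2.1} (a) show
$$M\ \prec_1\ V\otimes V\otimes I_d\otimes I_d
=Ml(f_1\oplus f_1\oplus x^d\oplus y^d).$$
This singularity has $56$ variables.

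\medskip
(b) By (a), there are a singularity $f_2$ in $n-56$ variables with
$M\prec_1Ml(f_2)$ and a singularity $f_3$ in $57$ variables with
$\Z\prec_1Ml(f_3)$. By lemma \ref{t2.2} (b), $U$ is an orthogonal summand of
$Ml(f_3)$. By \eqref{2.2} and lemma \ref{t2.2} (c), $f:=f_2\oplus f_3$ has the
required property.

\medskip
(c) As $K$ is spherical, its Seifert lattice is even by lemma \ref{t2.2} (a).
Take $f$ from (b). The orthogonal complement in $Ml(f)$ is unimodular, so it is
the Seifert lattice of a simple fibered knot $K'$. The link of $f$ and
$K\,\#\,K'$ have isomorphic Seifert forms. By \cite{Du}, \cite{Ka} they are
isotopic. \hfill$\Box$

\begin{remark}\label{t6.2}
Part (a) shows how far general Milnor lattices are from the shape in Orlik's
conjecture. If a lattice is a sum of cyclic $R$-modules, then all indecomposable
summands of its $p$-adic completion are cyclic, by the Krull--Schmidt theorem.
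There are only finitely many cyclic $\Z_p[C_{p^3}]$-lattices. But there are
infinitely many indecomposable ones \cite{HR}, and all of them are completions
of lattices with $t^{p^3}=1$. By (a), every one of them occurs in the Milnor
lattice of a singularity in $56$ variables.
\end{remark}

\section{More on monodromies of infinite order}\label{s7}

\noindent
Theorem \ref{t6.1} has two consequences without any hypothesis of finite order.
Over $\Q$, quasiunipotence is the only restriction on summands. Modulo an
integer there is no restriction at all. In part (a), the monodromy of a form is
defined by \eqref{2.1}. The choice of $\varepsilon$ changes it only by a sign.

\begin{theorem}\label{t7.1}
(a) A nondegenerate bilinear form on a finite-dimensional $\Q$-vector space $H$
is an orthogonal summand of the rational Seifert form of some singularity if and
only if its monodromy is quasiunipotent.

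(b) Let $M$ be any lattice, $k\geq1$ and $n\geq55$. There is a singularity $f$
in $n+1$ variables such that $M/kM$ is a direct summand of the $R$-module
$Ml(f)/k\,Ml(f)$.
\end{theorem}

{\bf Proof:}
(a) The condition is necessary by the monodromy theorem. Conversely, suppose
$(t^m-1)^k=0$ on $H$, with $m$ even. A'Campo \cite{AC2} showed that the
monodromy of $(x^2+y^3)(x^3+y^2)$ has a Jordan block of size $2$ with eigenvalue
$-1$. It also has the simple eigenvalue $1$. Let $f_1$ be the sum of $k$ copies
of this singularity. By \eqref{2.2} and the Clebsch--Gordan rule,
$Ml(f_1)\otimes\Q$ has for each $j\leq k$ a Jordan block of size $j$ with
eigenvalue $1$ or $-1$. The tensor product of this block with $\Q[C_m]$ is
$\Q[t]/(t^m-1)^j$.

Therefore $H$ is a direct summand of $Ml(f_1)\otimes\Q[C_m]^{\dim H}$, for
either sign of $t$. By theorem \ref{t6.1} (a), there are a singularity $f_2$
with $\Z[C_m]^{\dim H}\prec_1Ml(f_2)$ and a singularity $f_3$ in $57$ variables
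with $\Z\prec_1Ml(f_3)$. Let $\varepsilon$ be the sign which belongs to
$f:=f_1\oplus f_2\oplus f_3$. Over $\Q$ every form is even, with $\psi=L/2$, and
the proof of lemma \ref{t2.2} (c) works without change. So $H$ is an orthogonal
summand of $Ml(f_1\oplus f_2)\otimes U\otimes\Q$, and thus of $Ml(f)\otimes\Q$.

\medskip
(b) The order $m$ of $t$ on $M/k^2M$ is finite. Choose a surjection
$\pi:F\to M/k^2M$ from a free $\Z[C_m]$-module $F$ of finite rank. Then
$P:=\pi^{-1}(kM/k^2M)$ is a periodic lattice which contains $kF$. The
composition
$$M/kM\cong kF/kP\ \subset\ P/kP\ \xrightarrow{\ \pi\ }\ kM/k^2M\cong M/kM$$
is the identity. Apply theorem \ref{t6.1} (a) to $P$. \hfill$\Box$

\begin{remark}\label{t7.2}
The singularity in (b) depends on $k$. So theorem \ref{t7.1} does not imply that
every quasiunipotent lattice is a direct summand of a Milnor lattice over $\Z$.
We do not know whether that is true. Nor do we know whether the knot $K'$ in
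theorem \ref{t6.1} (c) can be chosen to be spherical.
\end{remark}

\begin{thebibliography}{MW22}

\bibitem[AC1]{AC1} N. A'Campo: Le nombre de Lefschetz d'une monodromie.
Indag. Math. {\bf 35} (1973), 113--118.

\bibitem[AC2]{AC2} N. A'Campo: Sur la monodromie des singularit\'es isol\'ees
d'hypersurfaces complexes. Invent. Math. {\bf 20} (1973), 147--169.

\bibitem[Ad]{Ad} J.F. Adams: On the groups $J(X)$, I. Topology {\bf 2} (1963),
181--195.

\bibitem[ABM]{ABM} B. Antieau, B. Bhatt, A. Mathew: Counterexamples to
Hochschild--Kostant--Rosenberg in characteristic $p$. Forum Math. Sigma {\bf 9}
(2021).

\bibitem[AGV]{AGV} V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko: Singularities
of differentiable maps, volume II. Birkh\"auser, 1988.

\bibitem[BH]{BH} S. Balnojan, C. Hertling: Real Seifert forms and polarizing
forms of Steenbrink mixed Hodge structures. arXiv:1712.00383.

\bibitem[Ba]{Ba} H. Bass: Algebraic $K$-theory. Benjamin, 1968.

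\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy: Real algebraic geometry.
Springer, 1998.

\bibitem[Bu]{Bu} R.-O. Buchweitz: Maximal Cohen--Macaulay modules and Tate
cohomology. Math. Surveys Monogr. {\bf 262}, Amer. Math. Soc., 2021.

\bibitem[DH]{DH} P. Du Bois, O. Hunault: Classification des formes de Seifert
rationnelles des germes de courbe plane. Ann. Inst. Fourier {\bf 46} (1996),
371--410.

\bibitem[Du]{Du} A.H. Durfee: Fibered knots and algebraic singularities.
Topology {\bf 13} (1974), 47--59.

\bibitem[FB]{FB} J. Fern\'andez de Bobadilla: On homotopy types of complements
of analytic sets and Milnor fibres. arXiv:0907.2176.

\bibitem[GM]{GM} M. Goresky, R. MacPherson: Stratified Morse theory. Springer,
1988.

\bibitem[HR]{HR} A. Heller, I. Reiner: Representations of cyclic groups in rings
of integers, II. Ann. of Math. {\bf 77} (1963), 318--328.

\bibitem[HM]{HM} C. Hertling, M. Mase: The integral monodromy of isolated
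quasihomogeneous singularities. arXiv:2009.08053.

\bibitem[Jo]{Jo} J.-P. Jouanolou: Une suite exacte de Mayer--Vietoris en
$K$-th\'eorie alg\'ebrique. In: Lecture Notes in Math. {\bf 341}, Springer,
1973, 293--316.

\bibitem[Ka]{Ka} M. Kato: A classification of simple spinnable structures on a
1-connected Alexander manifold. J. Math. Soc. Japan {\bf 26} (1974), 454--463.

\bibitem[Le]{Le} L\^e D\~ung Tr\'ang: Some remarks on relative monodromy. In:
Real and complex singularities (Oslo 1976), Sijthoff and Noordhoff, 1977,
397--403.

\bibitem[MW1]{MW1} F. Michel, C. Weber: N{\oe}uds alg\'ebriques
d\'ecomposables. C. R. Acad. Sci. Paris {\bf 294} (1982).

\bibitem[MW2]{MW2} F. Michel, C. Weber: Sur le r\^ole de la monodromie enti\`ere
dans la topologie des singularit\'es. Ann. Inst. Fourier {\bf 36} (1986),
183--218.

\bibitem[Ne]{Ne} A. N\'emethi: The real Seifert form and the spectral pairs of
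isolated hypersurface singularities. Compositio Math. {\bf 98} (1995), 23--41.

\bibitem[Or]{Or} P. Orlik: On the homology of weighted homogeneous manifolds.
In: Lecture Notes in Math. {\bf 298}, Springer, 1972, 260--269.

\bibitem[Sa]{Sa} O. Saeki: On simple fibered knots in $S^5$ and the existence of
decomposable algebraic 3-knots. Comment. Math. Helv. {\bf 62} (1987), 587--601.

\bibitem[Se]{Se} J.-P. Serre: Sur la topologie des vari\'et\'es alg\'ebriques en
caract\'eristique $p$. In: Symposium internacional de topolog\'{\i}a algebraica,
Mexico, 1958, 24--53.

\bibitem[Sr]{Sr} V. Srinivas: On the embedding dimension of an affine variety.
Math. Ann. {\bf 289} (1991), 125--132.

\bibitem[Ve]{Ve} J.-L. Verdier: Stratifications de Whitney et th\'eor\`eme de
Bertini--Sard. Invent. Math. {\bf 36} (1976), 295--312.

\end{thebibliography}

\end{document}
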